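# Shortest bicycle paths in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bor, Jackman and Tabachnikov proved that bicycle paths of critical length in $\mathbb R^n$ have Kirchhoff rods as front tracks. We determine exactly which of these paths are shortest, for every $n$. An arc is shortest if and only if its length is at most an explicit number $L(a,b)$, which depends only on the two parameters of the rod. Equivalently, we find the cut time of every sub-Riemannian geodesic in $\mathbb R^n\times S^{n-1}$. We also prove their conjecture on the rotation angle of the bicycle correspondence.

## 1. Introduction

A *placement* of a bicycle is a point $(y,v)\in Q_n=\mathbb R^n\times S^{n-1}$, $n\ge2$. The back wheel is at $y$ and the front wheel is at $x=y+v$. A *bicycle path* is a Lipschitz curve in $Q_n$ with $y'=uv$ for a scalar function $u$. Its length is
$$\int|x'|=\int\sqrt{u^2+|v'|^2}.$$
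This is a complete sub-Riemannian structure. Its distance $d$ is therefore continuous, and any two placements are joined by a shortest path [ABB].

In these variables the geodesic equations of [BJT] are
$$y'=uv,\qquad u=p\cdot v,\qquad v''=-\lambda v-up,\qquad \lambda=|v'|^2-u^2,\tag{1}$$
where $p\in\mathbb R^n$ is constant. We use two facts from [BJT, §2].

* Every shortest path, parametrized with constant speed, solves (1). In particular it is analytic.
* A solution stays in the affine subspace through $y(0)$ parallel to $\operatorname{span}(p,v(0),v'(0))$.

A unit speed geodesic has the constants of motion
$$b=|p\wedge v\wedge v'|,\qquad a=\sqrt{|p|^2-b^2}.$$

### Previous results

The main theorem of [BJT] identifies the front tracks of geodesics as a family of Kirchhoff rods with parameters $(a,b)$. It classifies the *critical* paths. On minimality, [BJT, §3.7] shows that a geodesic minimizes for all time only if its front track is a line or an Euler soliton, extending the planar result of [ABLMS]. Minimality of finite arcs is left open there. The best results I know on that question are the following.

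* For $n=2$, Sachkov [S], building on Moiseev–Sachkov [MS], found all cut times and the cut locus.
* For $n=3$, Duits, Ghosh, Dela Haije and Mashtakov [DGDM] studied arcs whose back track has no cusp. They obtained optimality for planar arcs, and numerical evidence that the others have no conjugate points.
* Návrat and Zalabová [NZ] found the cut times in the step-two Carnot group that is the nilpotent approximation of $Q_n$.

To my knowledge, the cut times of the non-planar geodesics were unknown.

### The new result

Let $a>0$ and $(a,b)\ne(1,0)$. Put
$$P=\sqrt{a^2+b^2},\qquad A=a/P^2,\qquad J=b/P^2,\qquad E=A^2+J^2 .$$
Let $0<\alpha<\beta$ be such that $\alpha^2,\beta^2$ are the roots of $X^2-(1+E)X+A^2$. In the usual notation for Jacobi functions, put
$$k=\alpha/\beta,\qquad q=K(k)/\beta,\qquad z(t)=\alpha\operatorname{cd}(\beta t,k).$$
Let $\psi$ solve the Lamé equation
$$\psi''+(E-2z^2)\psi=0,\qquad \psi(0)=\sqrt{1-\alpha^2},\quad\psi'(0)=0 .$$
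For $b>0$ this is $\psi=\sqrt{1-z^2}\,\cos\int_0^t J/(1-z^2)$. Let $s_*$ be the first positive zero of
$$f(s)=\psi(s)\int_0^s z\psi\,dt+z(s)\int_0^s z^2\,dt .\tag{2}$$
Define
$$L(a,b)=2s_*/P,\qquad L(0,b)=\pi,\qquad L(1,0)=\infty .$$
Finally, let $T=4q/P$. This is the period of $u$ in arc length, and also the period of the squared curvature of the front track.

**Theorem.** Let $n\ge2$.

1. A nonconstant bicycle path in $\mathbb R^n$ is shortest between its endpoints if and only if it is an arc of a geodesic and has length at most $L(a,b)$.
2. If $a>0$ and $(a,b)\neq(1,0)$, then $T/2\le L<3T/2$. Equality holds on the left exactly when $b=0$ and $a<1$. The constant $3/2$ is sharp.
3. Two placements with $|x_1-y_0|\ne|x_0-y_1|$ are joined by a unique shortest path, and this path remains shortest when slightly extended. Thus the cut locus lies in the hypersurface $|x_1-y_0|=|x_0-y_1|$.

In particular, the cut time depends neither on the dimension nor on the starting point along the rod. Every geodesic arc on whose interior the back wheel never stops is shortest, since the zeros of $u$ are $T/2$ apart. This settles optimality for all the cuspless arcs of [DGDM]. Unlike in the plane, a geodesic can minimize for longer than a full period.

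The proof does not use Sachkov's planar formula, and recovers it. For $b=0$, $a<1$ we get $L=2K(a)$. For $b=0$, $a>1$ we have $k=1/a$, and $f=0$ becomes his equation
$$\operatorname{cn}s\,\Big(\int_0^s\operatorname{dn}^2-s\Big)=\operatorname{dn}s\operatorname{sn}s.$$

The upper bound on the cut time uses a symmetry, as in [MS]. For the lower bound we use a covering argument, as in [S] and [ABB, §13.4], but only for a two-parameter family of symmetric arcs. Two new ingredients replace the usual computation of conjugate points. A Cauchy–Riemann identity shows that this family is nondegenerate (§4). A monotonicity argument then slides minimality along the geodesic (§5).

## 2. Normal form

By the second fact above, we may study a single geodesic in $\mathbb R^3$. If $p\neq0$, rescale time so that $|p|=1$. The squared speed becomes $E=1/P^2$. Choose coordinates with $p=e_3$, and write
$$v=(\psi,\chi,z),\qquad y=(\xi,\eta,h),\qquad M=v\times v'.$$
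Thus $u=z$. After a reflection if necessary, $M\cdot e_3=J\geq0$.

By (1), the vector $y\times p+M$ is constant. Translate the origin so that it equals $Je_3$. Then $M=(-\eta,\xi,J)$. The equations $v'=M\times v$ and $y'=zv$ become
$$\begin{aligned}\psi'&=z\xi-J\chi,&\chi'&=z\eta+J\psi,&z'&=-\psi\xi-\chi\eta,\\ \xi'&=z\psi,&\eta'&=z\chi,&h'&=z^2.\end{aligned}\tag{3}$$
From $v\cdot M=0$, $|M|^2=E-z^2$ and $M=v\times v'$ we get
$$Jz=\psi\eta-\chi\xi,\qquad A^2=\xi^2+\eta^2+z^2,\qquad \xi=z\psi'-\psi z' .\tag{4}$$
Consequently
$$z'^2=(A^2-z^2)(1-z^2)-J^2z^2=A^2-(1+E)z^2+z^4.\tag{5}$$
With $\lambda=E-2z^2$, equation (1) also gives
$$\psi''=-\lambda\psi,\qquad \chi''=-\lambda\chi,\qquad z''=-(\lambda+1)z.\tag{6}$$

**The exceptional cases.** If $a=0$, then $p=0$ or $A=0$, so $u\equiv0$ and $v$ follows a great circle. Every bicycle path is at least as long as its spherical curve $v$. Hence the geodesic is shortest exactly up to length $\pi$.

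If $(a,b)=(1,0)$, then (5) gives $z^2\pm z'=1$ for one choice of sign. The corresponding unit speed curve $y\pm v$ is then a straight line. For every bicycle path, both curves $y\pm v$ have the length of the path. So this geodesic minimizes for all time.

We exclude these two cases from now on.

**Standard geodesics.** The first form of (5) shows that
$$\alpha\le\min(1,A)\le\max(1,A)\le\beta,\qquad \min(1,A)<\beta.$$
Since $|z|\le\min(1,A)$, we get $|z|\le\alpha$. After a time shift, $z=\alpha\operatorname{cd}(\beta t,k)$. After a screw motion about the $e_3$-axis,
$$v(0)=(\sqrt{1-\alpha^2},0,\alpha),\qquad v'(0)=(0,\sqrt{\beta^2-1},0),\qquad h(0)=0.$$
Call this the *standard geodesic* $\gamma_{A,J}$. It depends continuously on $(A,J)$, and analytically when $J>0$. Note that
$$A=\alpha\beta,\qquad J^2=(1-\alpha^2)(\beta^2-1).$$

The functions $\psi,z,\eta$ are even and $\chi,\xi,h$ are odd. Also $z(t+2q)=-z(t)$. The flip $(y,v)\mapsto(y,-v)$ preserves length and equation (1). Hence both $\gamma(-t)$ and $\gamma(t+2q)$ are images of $\gamma(t)$ under a Euclidean isometry composed with the flip.

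The function (2) is $f=\psi\xi+zh$. We also need
$$g=z\chi^2+\xi\psi'+hz'.$$

**Lemma 1.** The first positive zero $s_*$ of $f$ exists, is simple, and lies in $[q,3q)$. It equals $q$ exactly when $\alpha=1$. If $J>0$, then $\psi,\chi,\xi>0$ on $(0,s_*]$ and $g<0$ on $[q,s_*]$.

*Proof.* If $\alpha=1$, then $\psi\equiv0$ and $f=zh$, and the claim is clear.

Let $\alpha<1$. Both $\psi$ and $\xi$ are positive for small $t>0$. Let $s_1\le\infty$ be the first positive zero of $\psi\xi$.

If $s_1\le q$, then $\xi(s_1)=\int_0^{s_1}z\psi>0$, so $\psi(s_1)=0$. But then $\xi=z\psi'\le0$ at $s_1$, a contradiction. If $s_1>3q$, then $\xi=-\psi z'<0$ at $3q$, again a contradiction. So $q<s_1\le3q$, and $f>0$ on $(0,q]$.

If $s_1<3q$, then $f(s_1)=zh<0$. If $s_1=3q$, then $\psi=\xi=f=0$ and $f'=hz'>0$ there, so $f<0$ just before $3q$. In both cases $q<s_*<s_1$.

By (4),
$$z(\xi\psi'+hz')=\xi^2+z'f.\tag{7}$$
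Since $z(s_*)<0$, we obtain $f'(s_*)=z(\psi^2+z^2)+\xi^2/z<0$.

Now let $J>0$. Then $(\chi/\psi)'=J/\psi^2$, so $\chi>0$ on $(0,s_*]$. On $[q,s_*]$ we have $z\le0$ and $\psi'=z\xi-J\chi<0$. This gives $g<0$ wherever $z'\le0$. Where $z'>0$ we have $z<0$, and (7) gives $g<0$. ∎

Since $f'(0)=\alpha>0$ and $s_*$ is simple, $s_*$ is continuous in $(A,J)$, and analytic for $J>0$.

## 3. Two-point identities and the upper bound

Consider an arc $\gamma|_{[\tau-s,\tau+s]}$ of a standard geodesic. Denote its end values by $y_\pm,v_\pm,u_\pm$, and put $w_\pm=v'(\tau\pm s)$. Define
$$Y=y_+-y_-,\qquad c=v_+\cdot v_-,\qquad F=Y\cdot(v_++v_-),\qquad G=Y\cdot(v_+-v_-).$$
The numbers $|Y|,c,F,G$ depend only on the congruence class of the two endpoints.

Conservation of $y\wedge p+v\wedge v'$ gives
$$Y\wedge p+v_+\wedge w_+-v_-\wedge w_-=0,\qquad w_\pm\perp v_\pm .\tag{8}$$
For fixed endpoints, the solutions $(p,w_-,w_+)$ of (8) form a vector space $\mathcal V$. On $\mathcal V$ define the linear functions $u_\pm=p\cdot v_\pm$ and
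$$\Lambda=(1+c)(u_+-u_-)+Y\cdot(w_++w_-).$$
For the data of a geodesic arc, $\Lambda=\partial_\tau F$.

Take the inner product of (8) with $(v_++v_-)\wedge(w_++w_-)$. The two terms $(v_+\cdot w_-)(v_-\cdot w_+)$ cancel, and we obtain an identity on all of $\mathcal V$:
$$(1+c)\big(u_+^2+|w_+|^2-u_-^2-|w_-|^2\big)=(u_++u_-)\Lambda-F\,p\cdot(w_++w_-).\tag{9}$$

**Lemma 2.** There is a smooth function $\mu(\tau,s)>0$ such that
$$u_++u_-=2\mu\,z(s)z(\tau),\qquad F=4\mu\,f(s)z(\tau),\qquad G=-\frac{4\mu\, g(s)z'(\tau)}{\beta^2-\alpha^2}.$$
If $J>0$ and $0<s\le s_*$, then $g(s)<0$, so $G$ has the sign of $z'(\tau)$.

*Proof.* Put
$$\mu=\frac{\operatorname{dn}^2\beta s}{\alpha\,(1-k^2\operatorname{cd}^2\beta\tau\,\operatorname{sn}^2\beta s)}.$$
The addition formula, applied to $z(t)=\alpha\operatorname{sn}(\beta t+K)$, gives the first identity and
$$u_+-u_-=-2\mu\,z'(s)z'(\tau)/(\beta^2-\alpha^2).$$

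A geodesic has constant speed, so the left side of (9) vanishes. Hence
$$(u_++u_-)\,\partial_\tau F=F\,\partial_\tau(u_++u_-).$$
Replacing $(v_-,w_-)$ by $(-v_-,-w_-)$ preserves (8), and gives the same relation between $G$ and $u_+-u_-$.

Fix $s$ with $z(s)z'(s)\ne0$. By analyticity in $\tau$, $F$ is a constant multiple of $u_++u_-$, and $G$ is a constant multiple of $u_+-u_-$. At $\tau=0$, with all functions evaluated at $s$,
$$Y=2(\xi,0,h),\qquad v_++v_-=2(\psi,0,z),\qquad v_+-v_-=2(0,\chi,0).\tag{10}$$
There $F=4f(s)$ and
$$\partial_\tau G=(1-c)(u_++u_-)+Y\cdot(w_+-w_-)=4g(s).$$
This determines both constants. The formulas extend to all $s$ by continuity.

By Lemma 1, it remains to prove $g(s)<0$ for $J>0$ and $0<s\le q$. Write $\psi+i\chi=\rho e^{i\theta}$ with $\theta(0)=0$. Then $\rho^2=1-z^2$ and $\theta'=J/\rho^2$. Lemma 1 gives
$$0<\theta(q)<\pi/2.\tag{11}$$
The function $\vartheta(t)=\theta(q+t)-\theta(q)$ is odd, and lies in $(0,\pi/2)$ for $0<t\le q$. Since $Y=\int zv$,
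$$G(q,s)=4\int_0^s z(q+t)\Big[\rho(q+t)\rho(q+s)\sin\vartheta(t)\sin\vartheta(s)+z(q+t)z(q+s)\Big]dt<0 .$$
As $z'(q)<0$, this means $g(s)<0$. ∎

**Proposition 3.** In any dimension, an arc of duration greater than $2s_*$ is not shortest.

*Proof.* Such an arc contains a proper subarc $[\tau-s_*,\tau+s_*]$ with $z(\tau)\ne0$. For this subarc $F=0$.

Let $O$ be the orthogonal map of $\mathbb R^n$ equal to $-1$ on $\operatorname{span}(Y,v_+-v_-)$ and to $+1$ on its orthogonal complement. The complement contains $v_++v_-$, so $Ov_\pm=v_\mp$. Therefore
$$\hat y(\tau+t)=y_-+O\big(y(\tau-t)-y_+\big),\qquad \hat v(\tau+t)=Ov(\tau-t)$$
is a bicycle path with the same endpoints and speed as the subarc. It is a different path, because $\hat u(\tau)=-z(\tau)$.

If the whole arc were shortest, substituting this path would give a second shortest path agreeing with the first on an interval. This contradicts analyticity. ∎

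## 4. The symmetric arcs

Let $J>0$. For the arc $\gamma_{A,J}|_{[-s_*,s_*]}$, the three vectors (10) are nonzero and mutually orthogonal. Its endpoints are described up to congruence by
$$\Psi(A,J)=\Big(\chi,\ \sqrt{\xi^2+h^2}\Big)\Big|_{t=s_*}.$$

**Proposition 4.** The map $\Psi:(0,\infty)^2\to(0,1)\times(0,\infty)$ is a diffeomorphism.

*Proof.* Fix $(A,J)$ and let $m=\gamma_{A,J}(s_*)$. At $m$ we have $z<0$ and $\psi,\chi,\xi>0$.

Near $m$, the first two equations of (4) define $A$ and $J$ as functions on $Q_3$. We regard $M=(-\eta,\xi,J)$ and the expressions $\psi',\chi',z'$ of (3) as functions on $Q_3$ too.

Rotate $\gamma_{A,J}(t)$ through an angle $\theta_0$ about the $e_3$-axis, and translate it by $h_0e_3$. This gives local coordinates $(A,J,t,\theta_0,h_0)$ near $m$. To see this, it suffices to check that $\partial_t,\partial_{\theta_0},\partial_{h_0}$ are independent. The field $\partial_{\theta_0}$ turns $(\psi,\chi)$ and $(\xi,\eta)$ at the same rate. The field $\partial_t$ turns them at the rates $J/(1-z^2)>0$ and $-Jz^2/(\xi^2+\eta^2)<0$. The field $\partial_{h_0}$ fixes both.

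Put $\Sigma=\{\theta_0=h_0=0\}$ and
$$\zeta=A+iJ,\qquad \sigma=dh_0+iA\,d\theta_0,\qquad \Gamma=z'\,dh+(zM+iAv)\cdot dM .$$
A real tangent vector at $m$ is tangent to $\Sigma$ exactly when $\sigma$ vanishes on it.

**Step 1: $\Gamma\wedge d\zeta=z'\,\sigma\wedge d\zeta$.**

Using (3), and $\partial_{\theta_0}M=e_3\times M$, we find
$$\Gamma(\partial_t)=0,\qquad\Gamma(\partial_{h_0})=z',\qquad\Gamma(\partial_{\theta_0})=iAz'.$$
It remains to prove $\Gamma(\delta)=0$ for $\delta=\partial_A+i\partial_J$, which satisfies $\delta\zeta=0$. The form $\Gamma$ is invariant under screw motions about the $e_3$-axis, so we may work on $\Sigma$.

Along $\gamma_{A,J}$, the expression
$$\Gamma(\delta)=z'\,\delta h+(zM+iAv)\cdot\delta M$$
is an even analytic function of $t\in\mathbb R$. Since $z'$ is odd, it suffices to show that $\Gamma(\delta)/z'$ is constant on $(0,q)$.

On that interval use $z$ in place of $t$. Because $\Gamma(\partial_t)=0$, we may take $\delta$ at fixed $z$. Then
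$$M\cdot\delta M=\tfrac12\delta E=\zeta,\qquad v\cdot\delta M=-M\cdot\delta v=z'\,\delta\theta,$$
and so
$$\Gamma(\delta)/z'=\delta h+iA\,\delta\theta+\zeta z/z'.$$
We have $\partial_zh=z^2/z'$ and $\partial_z\theta=J/((1-z^2)z')$. Equation (5) gives
$$z'\,\delta z'=A-\zeta z^2,\qquad \partial_z(z/z')=(A^2-z^4)/z'^3.$$
Hence $(1-z^2)z'^3\,\partial_z\big(\Gamma(\delta)/z'\big)$ equals
$$-\big(z^2-z^4+iAJ\big)(A-\zeta z^2)-A\big(A^2-(1+E)z^2+z^4\big)+\zeta(1-z^2)(A^2-z^4).$$
The terms in $z^6$ and $z^4$ cancel. The coefficient of $z^2$ is $A(E-\zeta\bar\zeta)=0$. The constant term is $A^2(\zeta-A-iJ)=0$. This proves Step 1.

**Step 2: a Cauchy–Riemann identity.**

Translation along the $e_2$-axis and rotation about it are generated by
$$N_1=\partial_\eta,\qquad N_2=-z\partial_\psi+\psi\partial_z-h\partial_\xi+\xi\partial_h .$$
Let $\Pi$ be their real span at $m$. We claim that either $\Pi\cap T_m\Sigma=0$ or $\Pi\subset T_m\Sigma$.

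Work on the hypersurface $H=\{\psi\xi+zh=0\}$, which contains $m$. There we can write $\xi=-\nu z$ and $h=\nu\psi$. Equations (4) become
$$J-\nu\chi=\psi\eta/z,\qquad A^2-\eta^2=z^2(1+\nu^2).$$
Put $\omega=-\psi\eta/z-iA$, which is not real.

Differentiating (4) along $N_1$ gives
$$d\zeta(N_1)=\frac\eta A+\frac{i\psi}z\ne0,\qquad \Gamma(N_1)=z\eta+J\psi=\chi'.$$
Differentiating (4) along $N_2$ gives
$$A\,N_2A=z\psi(1+\nu^2),\qquad z\,N_2J=\chi h-\chi'=-z\eta-\psi^2\eta/z.$$
Multiplying out, we find
$$d\zeta(N_2)=\omega\,d\zeta(N_1).\tag{12}$$

Next, $N_2M=(0,-h,N_2J)$. Therefore $v\cdot N_2M=-\chi'$ and $zM\cdot N_2M=-h\psi'-J\chi'$. Also
$$z'\xi-h\psi'=-\nu(zz'+\psi\psi')=\nu\chi\chi'.$$
It follows that
$$\Gamma(N_2)=(\nu\chi-J-iA)\chi'=\omega\,\Gamma(N_1).$$

Thus $(\Gamma\wedge d\zeta)(N_1,N_2)=0$ on $H$. By Step 1 and (12),
$$\sigma(N_2)=\omega\,\sigma(N_1)$$
at the points of $H$ where $z'\ne0$. These points are dense in $H$ near $m$, because $N_1$ is tangent to $H$ and $N_1z'=-\chi\ne0$. So the identity holds at $m$. Since $\omega$ is not real, $\sigma|_\Pi$ is injective or zero, as claimed.

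**Step 3: $\Pi\cap T_m\Sigma=0$.**

Suppose instead that $\Pi\subset T_m\Sigma$. Write $N\in\Pi$ as $\dot A\,\partial_A+\dot J\,\partial_J+\dot s\,\partial_t$. Let $R_\varepsilon$ be the group of screw motions about the $e_2$-axis whose velocity at $m$ is $N$. Consider the solutions of (1)
$$\gamma_\varepsilon(t)=R_{-\varepsilon}\,\gamma_{A+\varepsilon\dot A,\,J+\varepsilon\dot J}\big((1+\varepsilon\dot s/s_*)t\big),\qquad |t|\le s_* .$$
Dots will denote $\varepsilon$-derivatives at $0$.

The right endpoint is stationary by construction. The motions $R_\varepsilon$ preserve the parities of the six coordinates, so the left endpoint is stationary too. The field $\varphi=\dot v$ depends linearly on $N$, and $\varphi_3$ is even. Since $\dim\Pi=2$, we can choose $N\ne0$ with $\varphi_3(\pm q)=0$.

We have $\varphi\cdot v=0$, $\varphi(\pm s_*)=0$ and
$$\varphi''=-\lambda\varphi-\dot\lambda v-\dot u\,e_3-u\dot p,\qquad \dot u=\varphi_3+\dot p\cdot v,\qquad\int(\dot u\,v+u\varphi)=0.$$
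All integrals are over $[-s_*,s_*]$. Multiply the first equation by $\varphi$, integrate, and use the other two. This gives
$$\sum_{j=1}^2\int(\varphi_j'^2-\lambda\varphi_j^2)+\int\big(\varphi_3'^2-(\lambda+1)\varphi_3^2\big)+\int(\dot p\cdot v)^2=0.\tag{13}$$

Recall Jacobi's identity. If $w''+Vw=0$, $w$ has no zero in the interior of an interval, and a smooth function $\phi$ vanishes at its ends, then
$$\int(\phi'^2-V\phi^2)=\int w^2\big((\phi/w)'\big)^2.$$
By (6), we may apply it to $\varphi_1,\varphi_2$ with $w=\psi$, which is positive on $[-s_*,s_*]$. We may apply it to $\varphi_3$ with $w=z$ on each of the three intervals cut out by $\pm q$, because $s_*<3q$.

So all terms of (13) are nonnegative, and all vanish. Hence $\varphi_1=\varphi_2=0$. Then $\varphi_3=0$ because $\varphi\cdot v=0$. Also $\dot p=0$, because the values of $v$ span $\mathbb R^3$ by (10).

For any solution of (1) obtained in this way,
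$$J=\det(p,v,v')/|p|^2,\qquad E=(u^2+|v'|^2)/|p|^2.$$
Thus $\dot A=\dot J=0$, that is, $d\zeta(N)=0$. But $d\zeta$ is injective on $\Pi$ by (12). This contradiction proves Step 3.

**Step 4: $\Psi$ is a local diffeomorphism.**

At $m$ the plane vectors $(\psi,z)$ and $(\xi,h)$ are linearly independent. Hence the common kernel of $d\chi$, $d(\xi^2+h^2)$ and $d(\psi\xi+zh)$ is exactly $\Pi$.

If $(\dot A,\dot J)\in\ker d\Psi$, the corresponding derivative of $\gamma_{A,J}(s_*(A,J))$ therefore lies in $\Pi\cap T_m\Sigma=0$. So $\dot A=\dot J=0$.

**Step 5: $\Psi$ is proper.**

Let $r$ be the second component of $\Psi$. Since $q<s_*<3q$,
$$\beta k^2\int_0^{K(k)}\operatorname{sn}^2=h(q)\le r\le\int_0^{s_*}|z|\le3kK(k).$$
Take a sequence of parameters whose images stay in a compact set. The upper bound keeps $k$ away from $0$. The lower bound, with $\beta\ge1$, then keeps $\beta$ bounded and $k$ away from $1$. So a subsequence converges to parameters with $0<\alpha\le1\le\beta$ and $\alpha<\beta$.

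If $\beta=1$ in the limit, then $\chi\equiv0$. If $\alpha=1$, then $\psi\equiv0$, $s_*=q$ and $\chi(s_*)^2=1$. By continuity of $s_*$, either would contradict compactness of the set of images. So the limit has $A,J>0$, and $\Psi$ is proper.

A proper local diffeomorphism between connected manifolds is a covering. The target is simply connected, so $\Psi$ is a diffeomorphism. ∎

## 5. The lower bound

**Proposition 5.** Every arc of duration $2s_*$ of a standard geodesic is shortest.

*Proof.* It suffices to work in $\mathbb R^3$. Indeed, a shortest path in $\mathbb R^n$ with the same endpoints lies in a 3-dimensional affine subspace. An isometry fixing the endpoints moves it into our $\mathbb R^3$.

Assume first that $J>0$, and put
$$D(\tau)=d\big(\gamma(\tau-s_*),\gamma(\tau+s_*)\big).$$
We have $D\le L$ and must prove equality. By the symmetries in §2, it suffices to treat $0\le\tau\le q$.

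Call $\tau$ *regular* if $\det(Y,v_-,v_+)\ne0$ for this arc. By (10), $0$ is regular. By analyticity, all but finitely many $\tau\in[0,q]$ are regular.

For regular $\tau$, let $\tilde\gamma$ be a shortest path with the same endpoints. It is not planar, so its parameters satisfy $\tilde A,\tilde J>0$. It is congruent to an arc $[\tilde\tau-\tilde s,\tilde\tau+\tilde s]$ of $\gamma_{\tilde A,\tilde J}$, and $\tilde s\le\tilde s_*$ by Proposition 3. The two arcs have the same values of $F$ and $G$. Lemma 2 therefore gives
$$\tilde f(\tilde s)\,\tilde z(\tilde\tau)=0,\qquad \operatorname{sign}\tilde z'(\tilde\tau)=\operatorname{sign}z'(\tau).\tag{14}$$

**The symmetric arc.** Let $\tau=0$. Then $\tilde z'(\tilde\tau)=0$, so $\tilde\tau\in2\tilde q\,\mathbb Z$ and $\tilde z(\tilde\tau)\ne0$. By (14), $\tilde s=\tilde s_*$.

Up to congruence and the flip, $\tilde\gamma$ is thus one of the symmetric arcs of §4. Comparing $|Y|$ and $c=1-2\chi^2$ gives $\Psi(\tilde A,\tilde J)=\Psi(A,J)$. By Proposition 4 the parameters agree. Hence $D(0)=L$.

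**Sliding the arc.** Let $\tau\in(0,q)$ be regular. The end data of $\gamma$ and $\tilde\gamma$ are two vectors of the same space $\mathcal V$. Put
$$B=u_+\tilde u_++w_+\cdot\tilde w_+-u_-\tilde u_--w_-\cdot\tilde w_- .$$
Since $F=0$, polarizing (9) gives
$$2(1+c)B=(u_++u_-)\tilde\Lambda+(\tilde u_++\tilde u_-)\Lambda .$$
The signs here are as follows.

* Regularity gives $1+c>0$.
* We have $\Lambda=0$, since $F(\cdot,s_*)$ vanishes identically.
* We have $u_++u_-=2\mu z(s_*)z(\tau)<0$.
* By Lemma 2 and (14), $\tilde\Lambda=4\tilde\mu\,\tilde f(\tilde s)\,\tilde z'(\tilde\tau)\le0$.

Therefore $B\ge0$.

We now interpret $B$ as a first variation. On the time interval $I$ of $\tilde\gamma$, choose a smooth family $v_\varepsilon:I\to S^2$ with $v_0=\tilde v$ and end values $v(\tau+\varepsilon\pm s_*)$. Put
$$Y_\varepsilon=y(\tau+\varepsilon+s_*)-y(\tau+\varepsilon-s_*),\qquad p_\varepsilon=\Big(\int_Iv_\varepsilon v_\varepsilon^{\mathsf T}\Big)^{-1}Y_\varepsilon,\qquad u_\varepsilon=p_\varepsilon\cdot v_\varepsilon .$$
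The matrix is invertible for small $\varepsilon$, because the values of $\tilde v$ span $\mathbb R^3$. Since $\int_Iu_\varepsilon v_\varepsilon=Y_\varepsilon$, we obtain bicycle paths joining the points $\gamma(\tau+\varepsilon\pm s_*)$. At $\varepsilon=0$ the path is $\tilde\gamma$.

Let $\mathcal E(\varepsilon)=\int_I(u_\varepsilon^2+|v_\varepsilon'|^2)$. Integration by parts and (1) give
$$\tfrac12\mathcal E'(0)=\tilde w_+\cdot w_+-\tilde w_-\cdot w_-+\tilde p\cdot(u_+v_+-u_-v_-)=B.$$
By Cauchy–Schwarz, $D(\tau+\varepsilon)^2\le|I|\,\mathcal E(\varepsilon)$, with equality at $\varepsilon=0$. Hence
$$\liminf_{\varepsilon\downarrow0}\frac{D(\tau)^2-D(\tau-\varepsilon)^2}{\varepsilon}\ge2|I|B\ge0 .$$

A continuous function whose lower left Dini derivative is nonnegative outside a finite set is nondecreasing. So $D(\tau)\ge D(0)=L$ on $[0,q]$, as required.

**Planar geodesics.** The case $J=0$ follows by letting $J\downarrow0$, since $\gamma_{A,J}$, $s_*$ and $d$ are continuous. ∎

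## 6. Proof of the Theorem

**Part 1.** The exceptional cases were treated in §2. In the other cases, duration $2s_*$ corresponds to length $2s_*/P=L$. Subarcs of shortest paths are shortest, so Propositions 3 and 5 give the claim.

**Part 2.** We have $L/T=s_*/(2q)$, so the bounds follow from Lemma 1. The condition $\alpha=1$ is equivalent to $b=0$, $a<1$.

For sharpness, fix $\beta^2=9/8$ and let $\alpha\to0$. Then
$$E\to\beta^2/9,\qquad q\to\frac{\pi}{2\beta},\qquad z/\alpha\to\cos\beta t,\qquad \psi\to\cos(\beta t/3).$$
Consequently
$$\frac{f(s)}\alpha\to\frac3\beta\,\sin\frac{\beta s}3\,\cos^4\frac{\beta s}3$$
in $C^1$ on compact intervals. The limit has positive derivative at $0$ and is positive on $(0,3\pi/(2\beta))$. Since $s_*<3q$, it follows that $s_*/q\to3$.

**Part 3.** We have $|x_1-y_0|^2-|x_0-y_1|^2=2F$. Every arc of length exactly $L$ has $F=0$: this is Lemma 2 if $a>0$, and $Y=0$ if $a=0$.

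So a shortest path with $F\ne0$ has length less than $L$, and it extends to a longer shortest path. Any other shortest path with the same endpoints, followed by this extension, is again shortest and hence analytic. It therefore coincides with the first. ∎

## 7. The rotation angle conjecture

Consider a non-planar unit speed geodesic, with the sign convention $\det(p,v,v')>0$ of [BJT]. By [BJT, §3.6] there is a screw motion $\mathcal I$ such that
$$\mathcal I(y(t))=y(t+T/2),\qquad \mathcal I\big((y+v)(t)\big)=(y-v)(t+T/2),$$
and $\mathcal I^2$ is the monodromy of the geodesic. Orient the axis in the direction of translation, and let $\Delta\theta\in[0,2\pi)$ be the rotation angle of the monodromy. The following was conjectured in [BJT, §3.6.1].

**Proposition 6.** The rotation angle of $\mathcal I$ is $\Delta\theta/2+\pi$.

*Proof.* With this sign convention, no reflection is needed to reach the normal form of §2. In that form, the linear part of $\mathcal I$ sends $v(t)$ to $-v(t+2q)$.

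We have $z(t+2q)=-z(t)$ and $\theta(t+2q)=\theta(t)+2\theta(q)$. So this linear part is the rotation about $e_3$ through $2\theta(q)+\pi$. The translation is in the direction $+e_3$, since $h'=z^2$.

By (11), $4\theta(q)\in(0,2\pi)$. Hence $\Delta\theta=4\theta(q)$, and the claim follows. ∎
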